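\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\begin{document}

\title{A bijective count of the combinatorial classes of\\
complex polynomial vector fields in $\mathbb{C}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The space $\Xi_d$ of monic and centered polynomial vector fields of degree $d$
splits into finitely many combinatorial classes. Dias found closed forms for the
number $c_d$ of classes and the number $c_{d,q}$ of classes of real dimension $q$,
using generating functions, Lagrange inversion and a hypergeometric transformation.

We obtain both formulas by direct counting. A class is described by a chord diagram.
Once a face of the diagram is singled out, a diagram with $n$ chords amounts to a
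free choice of $n$ out of $2d-2$ points and of $n$ out of $d-1$ integers. The growth
of $c_d$ and the normal limit law for the dimension then follow from the limit
theorems for the binomial distribution.
\end{abstract}

{\footnotesize\noindent Mathematics Subject Classification: 37F75, 05A15, 05A19, 05A16.}

\section{Introduction}

Let $\Xi_d\simeq\mathbb{C}^{d-1}$ be the space of vector fields $P(z)\,{\rm d}/{\rm d}z$
with $P$ monic and centered of degree $d\geq2$. Two of them lie in the same
\emph{combinatorial class} if their labelled separatrix graphs agree. Douady, Estrada,
and Sentenac \cite{DES} showed that the structurally stable classes are counted by a
Catalan number. Dias \cite{Dias} determined the number $c_d$ of all classes and the
number $c_{d,q}$ of classes of real dimension $q$; we keep the names
\emph{simplified problem} and \emph{complete problem} used there for these two
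questions. Tomasini \cite{Tom} extended the count to classes up to rotation.

The proof in \cite{Dias} passes from a recursion for bracketings to two coupled
generating functions, then to a cubic equation, and then through Lagrange inversion
and a transformation of ${}_2F_1$. Here all of these steps are replaced by one
bijection, which is proved by the pigeonhole principle and accounts for each factor
in the answer. The mechanism of the bijection is known from the theory of non-crossing
partitions. It is Edelman's cyclic parenthesization \cite{Ede}, in the version with
prescribed block sizes used by Athanasiadis \cite{Ath}; see also \cite{Arm,Kim}. Our
contribution is the observation that it counts the combinatorial classes once an
equilibrium point is singled out. We know of no earlier bijective proof of Dias's formulas.

Section \ref{background} recalls the definitions and gives a short proof of Dias's
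description of the classes by chords. The bijection is in Section \ref{setup}, and the
closed forms are read off in Section \ref{closed}, which completes the proof of the
enumeration. We then recover the asymptotic results of \cite{Dias}
(Section \ref{asymptotic}) and treat some related counts (Section \ref{alternative}).
No result of \cite{Dias} is used in the proofs.

\section{Background and Definitions}
\label{background}

A vector field in $\Xi_d$ has separatrices $s_\ell$, $\ell\in\mathbb{Z}/(2d-2)$, which
are incoming to $\infty$ for even $\ell$ and outgoing for odd $\ell$. Each one either
\emph{lands} at an equilibrium point or is \emph{homoclinic}, in which case it carries
one odd and one even label. Let $H$ be the set of homoclinic labels, and write
$\ell\sim\ell'$ when $s_\ell$ and $s_{\ell'}$ coincide or land at the same point. Then
\begin{itemize}
\item[1)] $\sim$ is a non-crossing equivalence relation on $\mathbb{Z}/(2d-2)$;
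\item[2)] $H$ is a union of equivalence classes, each made of one odd and one even label.
\end{itemize}

\subsection{Cells}

Any pair $(\sim,H)$ satisfying 1) and 2) has a \emph{disk model}. Place the labels
counter-clockwise on the unit circle at equal distances, and call the open arc from
$\ell-1$ to $\ell$ the \emph{end} $e_\ell$. Draw a chord for each equivalence class in
$H$, and join the points of each other equivalence class to an interior vertex of its
own, without crossings. The pieces into which the disk is cut are the \emph{cells}.

Travel counter-clockwise around a cell. The end $e_\ell$ is followed by a chord if
$\ell\in H$. Otherwise it is followed by a \emph{corner}, that is, a path from $\ell$ to
a vertex and back out to the cyclic predecessor of $\ell$ in its equivalence class
(possibly $\ell$ itself). If the chord or corner finishes at $\ell'$, the next end is
$e_{\ell'+1}$. A cell is called
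\begin{itemize}
\item a \emph{center cell} if it has no corner;
\item a \emph{sepal cell} if it has one corner, with one odd and one even label;
\item an \emph{$\alpha\omega$-cell} if it has two corners, one with both labels even and
one with both labels odd.
\end{itemize}
(Sorting center and sepal cells by the parity of their ends gives the five types of \cite{BD}.)

\subsection{Combinatorial Data Set}

\begin{defn}
A \emph{combinatorial data set}, or \emph{combinatorial invariant}, of degree $d$ is a
pair $(\sim,H)$ satisfying 1), 2), and
\begin{itemize}
\item[3)] every cell is a center cell, a sepal cell, or an $\alpha\omega$-cell.
\end{itemize}
\end{defn}

Two facts link this definition to $\Xi_d$, and they are also the starting point of
\cite{Dias}. First, the pairs $(\sim,H)$ arising from vector fields in $\Xi_d$ are exactly
the combinatorial data sets \cite{BD}, so these index the combinatorial classes. Second,
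a class with $s$ $\alpha\omega$-cells and $h$ homoclinic separatrices is real-analytically
isomorphic to $\mathbb{H}^s\times\mathbb{R}_+^h$ (see \cite{BD} and \cite[\S2]{DT}), so its
dimension is
\begin{equation}
\label{dim}
q=2s+h.
\end{equation}

\subsection{Description by Chords}

\begin{defn}
A \emph{diagram} is a set of pairwise disjoint chords, each joining an odd and an even
point of $\mathbb{Z}/(2d-2)$. In a \emph{colored diagram}, every chord is declared to be
either an $H$-chord or a $T$-chord.
\end{defn}

Colored diagrams are the transversal disk models of \cite{Dias}, where the next statement
first appeared. We prove it by recognizing the correspondence as the complementation
of Kreweras \cite{Kre}.

\begin{prop}
\label{chords}
The combinatorial data sets with $h$ homoclinic chords and $s$ $\alpha\omega$-cells are in
bijection with the colored diagrams having $h$ $H$-chords and $s$ $T$-chords.
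\end{prop}

\begin{proof}
Call $e_\ell$ \emph{essential} if $\ell\notin H$, that is, if a corner follows it. The step
from $e_\ell$ to $e_{\ell'+1}$ changes parity exactly when $\ell\equiv\ell'\pmod 2$. This
never happens at a chord, and it happens an even number of times around a cell. Hence
a cell with one corner is always a sepal cell, and a cell with two corners is an
$\alpha\omega$-cell exactly when its two essential ends differ in parity. So 3) says that
\emph{no cell has two essential ends of the same parity}.

Fix $H$ and its chords. They cut the disk into regions, and what remains of $\sim$ is an
arbitrary non-crossing partition, in each region, of the points outside $H$. These points
alternate with the essential ends around the region, and grouping the essential ends by
cell gives a non-crossing partition of them. The partition of the ends determines the
partition of the points: the corner that follows $e_\ell$ finishes at the last of the
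region's points before the next essential end of the same cell. We thus have an injection
between two finite sets of equal size, so every non-crossing partition of the essential
ends of a region occurs exactly once.

Condition 3) selects the partitions into singletons and odd--even pairs, the pairs being
the $\alpha\omega$-cells. Replace each pair $\{e_k,e_j\}$ by a $T$-chord from $k$ to $j$. This
produces, once each, all ways of adding $T$-chords to the given $H$-chords.
\end{proof}

\section{Setup of the Nesting Problem}
\label{setup}

Let $a_{d,n}$ be the number of (uncolored) diagrams with $n$ chords. Such a diagram cuts
the disk into $n+1$ \emph{faces}. A \emph{rooted diagram} is a diagram with one face singled
out, so there are $(n+1)a_{d,n}$ rooted diagrams with $n$ chords. In a rooted diagram each
chord cuts off a closed arc of the circle on the side away from the root. The arc runs
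counter-clockwise from its \emph{tail} to its \emph{head}.

\subsection{Structurally Stable Vector Fields}

A classical argument for the Catalan numbers shows the idea, although we do not rely on it.
The structurally stable classes are those with $d-1$ $T$-chords. Choose a root, and write
``['' at the tails and ``]'' at the heads. On a circle, \emph{every} arrangement of $d-1$
brackets of each kind can be paired up in exactly one way, by repeatedly removing an
adjacent pair ``[\,]''. Hence $d\,a_{d,d-1}=\binom{2d-2}{d-1}$.

\subsection{General Vector Fields}

When some points are unpaired, the tails can still be chosen freely. We only need to
record one integer at each of them.

\begin{defn}
Mark $2k$ points on a circle. A \emph{nest} is a family of closed arcs such that each arc
joins two marked points and contains an even number of marked points, no two arcs share
an endpoint, and any two arcs are nested or disjoint.
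\end{defn}

For $k=d-1$, nests and rooted diagrams are the same thing. Indeed, a chord joins points of
opposite parity exactly when its arc contains an even number of points, and the root is
what remains of the disk when the segments between the arcs and their chords are removed.

Say that a marked point is \emph{owned} by the smallest arc containing it, if there is one.
An arc owns its two endpoints. It owns an even number $2m$ of points in all, since the
maximal arcs properly inside it are disjoint and each contains an even number. We call
$m\geq1$ the \emph{weight} of the arc. The weights add up to at most $k$, and this is the only
constraint.

\begin{prop}
\label{nests}
Let $t_1,\dots,t_n$ be distinct marked points, and let $m_1,\dots,m_n$ be positive integers
with $m_1+\dots+m_n\leq k$. Then there is exactly one nest of $n$ arcs in which, for each $i$,
some arc has tail $t_i$ and weight $m_i$.
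\end{prop}

\begin{proof}
We use induction on $n$, for all $k\geq0$; the case $n=0$ is trivial. Cut the circle just
before each $t_i$. The $n$ pieces hold $2k\geq\sum 2m_i$ points, so for some $i$ the piece
starting at $t_i$ holds at least $2m_i$ points. Let $I$ be the arc spanned by the first $2m_i$
of them. It contains no tail other than $t_i$.

Every nest with the given data has $I$ as one of its arcs. To see this, let $A$ be its arc
with tail $t_i$. Since $A$ has at least $2m_i$ points, it contains $I$. An arc properly inside
$A$ starts at another tail, hence beyond $I$, and so misses $I$. Thus the $2m_i$ points owned
by $A$ are those of $I$. One of them is the head of $A$, so $A=I$.

Erasing $I$ and its points leaves a nest on $2(k-m_i)$ points with the other $n-1$ tails and
weights. Conversely, $I$ lies in a gap between the remaining points, so it is inside or
disjoint from each arc of any nest on them. It can therefore be put back, and this changes
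neither the parity of the other arcs nor the points that they own. By induction there is
exactly one such smaller nest.
\end{proof}

For example, let $d=5$, and give the tails $6$ and $7$ the weights $2$ and $1$. The arc at $7$
takes the points $7,0$, after which the arc at $6$ takes $6,1,2,3$. The chords are $\{7,0\}$
and $\{6,3\}$, and the root is the face touching $4$ and $5$.

\section{Closed Forms}
\label{closed}

Take $k=d-1$ in Proposition \ref{nests}. The tails $0\leq t_1<\dots<t_n\leq 2d-3$ can be chosen
in $\binom{2d-2}{n}$ ways. The weights can be chosen in $\binom{d-1}{n}$ ways, because their
partial sums form an arbitrary $n$-element subset of $\{1,\dots,d-1\}$. Dividing by the number
of roots gives
\begin{equation}
\label{adn}
a_{d,n}=\frac{1}{n+1}\binom{2d-2}{n}\binom{d-1}{n}
       =\frac{(2-2d)_n(1-d)_n}{(2)_n\,n!}.
\end{equation}
Here $(x)_n=x(x+1)\cdots(x+n-1)$, so that $(-k)_n=(-1)^nn!\binom{k}{n}$ and $(2)_n=(n+1)!$.

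\subsection{The Simplified Problem}

A diagram with $n$ chords has $2^n$ colorings. By Proposition \ref{chords} and the definition
${}_2F_1([a,b];[c];z)=\sum_n\frac{(a)_n(b)_n}{(c)_n}\frac{z^n}{n!}$, we have proved:

\begin{theo}[Dias]
The number of combinatorial classes in $\Xi_d$ is
\begin{equation}
c_d=\sum_{n=0}^{d-1}\frac{2^n}{n+1}\binom{2d-2}{n}\binom{d-1}{n}
   ={}_2F_1([2-2d,1-d];[2];2).
\end{equation}
\end{theo}

For $d=2,3,4,5$ this gives $3$, $17$, $119$, $929$.

\subsection{The Complete Problem}

By \eqref{dim}, a colored diagram with $n$ chords has dimension $q$ exactly when $q-n$ of its
chords are $T$-chords. These can be chosen in $\binom{n}{q-n}$ ways, which proves:

\begin{theo}[Dias]
The number of combinatorial classes of real dimension $q$ in $\Xi_d$ is
\begin{equation}
c_{d,q}=\sum_{n=0}^{d-1}\frac{(2-2d)_n(1-d)_n}{(2)_n\,n!}\binom{n}{q-n}
       =[t^q]\,{}_2F_1([2-2d,1-d];[2];t+t^2).
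\end{equation}
\end{theo}

\section{Asymptotic Behavior}
\label{asymptotic}

Since \eqref{adn} is a product of binomial coefficients, the singularity analysis of
\cite{Dias} can be replaced by the de Moivre--Laplace theorem.

\subsection{The Simplified Problem}

Let $\tau=(1+\sqrt5)/2$ and $\beta=2\tau^{-2}=3-\sqrt5$, so that $1-\beta/2=\tau^{-1}$ and
$1-\beta=\tau^{-3}$. Let $X$ and $Y$ be binomial random variables with parameters
$(2d-2,\beta/2)$ and $(d,\beta)$. Since $a_{d,n}=\frac1d\binom{2d-2}{n}\binom{d}{n+1}$,
substitution gives
\begin{equation}
\label{product}
2^na_{d,n}=\frac{\tau^{5d-3}}{2d}\,\mathbb{P}(X=n)\,\mathbb{P}(Y=n+1),\qquad n\geq0.
\end{equation}
Write $x_n=(n-\beta d)/\sqrt d$, $v_1=2\tau^{-3}$, and $v_2=2\tau^{-5}$, and let $g_u$ be the
centered normal density of variance $u$. As $d\to\infty$, the variable
$Z=(X-\beta d)/\sqrt d$ has bounded second moment and tends in law to the density $g_{v_1}$.
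The local limit theorem \cite[\S XV.5]{Fel} gives
$\sqrt d\,\mathbb{P}(Y=n+1)=g_{v_2}(x_n)+o(1)$ uniformly in $n$. Hence, for every continuous
$f$ with $f(x)=O(1+x^2)$,
\[
2d^{3/2}\tau^{3-5d}\sum_n2^na_{d,n}f(x_n)
=\mathbb{E}\bigl[f(Z)g_{v_2}(Z)\bigr]+o(1)\longrightarrow\int fg_{v_1}g_{v_2},
\]
because $fg_{v_2}$ is bounded and continuous. Now $g_{v_1}g_{v_2}=g_{v_1+v_2}(0)\,g_v$, where
$v_1+v_2=2\sqrt5\,\tau^{-4}$ and $v=v_1v_2/(v_1+v_2)=(7\sqrt5-15)/5$. Therefore
\begin{equation}
\label{limit}
\sum_n2^na_{d,n}f(x_n)
=\frac{\tau^{5d-1}}{4\cdot5^{1/4}\sqrt{\pi}\,d^{3/2}}\left(\int fg_v+o(1)\right).
\end{equation}
Taking $f=1$, we find
\begin{equation}
c_d\sim\frac{\tau^{5d-1}}{4\cdot5^{1/4}\sqrt{\pi}\,d^{3/2}}.
\end{equation}
In particular $c_d^{1/d}\to\tau^5=2/(5\sqrt5-11)\approx11.09$, the growth rate found in \cite{Dias}.

\subsection{The Complete Problem}

\begin{theo}[Dias]
The distribution $\pi_{d,q}=c_{d,q}/c_d$ is asymptotically normal as $d\to\infty$. Its mean and
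variance satisfy $\mu_d\sim\kappa d$ and $\sigma_d^2\sim\lambda d$, where
\[
\kappa=\frac{3(3-\sqrt5)}{2},\qquad\lambda=\frac{29\sqrt5-60}{10}.
\]
\end{theo}

\begin{proof}
Pick a class uniformly at random. Let $Q$ be its dimension, $N$ its number of chords, and
$W=(N-\beta d)/\sqrt d$. By \eqref{limit}, $W$ tends in law to the density $g_v$, with
$\mathbb{E}W\to0$ and $\mathbb{E}W^2\to v$. Given $N$, the colors are independent and fair, so
$Q-N$ is binomial with parameters $(N,1/2)$. Since $\kappa=3\beta/2$ and
$\lambda=(9v+\beta)/4$, it follows that
\[
\mu_d=\tfrac32\mathbb{E}N=\kappa d+o(\sqrt d),\qquad
\sigma_d^2=\tfrac94\operatorname{Var}N+\tfrac14\mathbb{E}N\sim\lambda d.
\]
Moreover $N/d\to\beta$ in probability, so for every real $t$,
\[
\mathbb{E}\,e^{{\rm i}t(Q-\kappa d)/\sqrt d}
=\mathbb{E}\Bigl[e^{3{\rm i}tW/2}\cos^N\Bigl(\frac{t}{2\sqrt d}\Bigr)\Bigr]
\longrightarrow e^{-9vt^2/8}\,e^{-\beta t^2/8}=e^{-\lambda t^2/2}.
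\]
L\'evy's continuity theorem finishes the proof.
\end{proof}

\section{Alternative Counting Problems}
\label{alternative}

The same bijection handles the two variations proposed at the end of \cite{Dias}.

\subsection{Real Dimension, Complex Dimension, and Multiplicities}

By Proposition \ref{chords}, the number of classes with $s$ complex and $h$ real parameters is
$c_{d,s,h}=\binom{n}{s}a_{d,n}$, where $n=s+h$.

This count can be refined, because the weights are multiplicities. Draw each $T$-chord
inside its $\alpha\omega$-cell, between the two essential ends, where it separates the two
corners. Each face is then a center cell or consists of the pieces of cells around one
vertex, so it contains exactly one equilibrium point. The unpaired points of the face
correspond to the sepals at that equilibrium point, and there are $2m-2$ sepals at a point
of multiplicity $m$ \cite{BD}. Hence the weights are the multiplicities in the faces other
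than the root, and the root carries the rest of the degree $d$.

Suppose that $r_j$ equilibrium points are to have multiplicity $j$, where $\sum r_j=n+1$ and
$\sum jr_j=d$. The multiplicities can be distributed over the root and the $n$ tails in
$(n+1)!/\prod r_j!$ ways. So the number of classes with these multiplicities and with given
$s$ and $h$ is
\begin{equation}
\binom{n}{s}\frac{(2d-2)!}{(2d-2-n)!\,\prod_jr_j!}.
\end{equation}
Gendron and Tahar \cite{GT} found a falling factorial of the same kind in a related problem,
the count of differentials with one zero and prescribed generic residues.

\subsection{Moduli Classes}

Conjugation by the $(d-1)^{\rm st}$ roots of unity acts on colored diagrams through the
rotations $\ell\mapsto\ell+2j$. Suppose that one of these, of order $r>1$, fixes a diagram.
A chord through the center would be an invariant diameter. That would force $r=2$ and $d-1$
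even, and the endpoints $\ell$ and $\ell+d-1$ would have equal parity. So the center lies in a
face. Faces are convex, so this is the only invariant face, and we take it as the root.

By the uniqueness in Proposition \ref{nests}, a nest is invariant exactly when its weighted
tails are. Put $k=(d-1)/r$. We must choose $n$ of the $2k$ orbits of points as tails, then
weights for these orbits with sum at most $k$, and then a color for each orbit. The rotation
therefore fixes $b_k=\sum_n2^n\binom{2k}{n}\binom{k}{n}$ colored diagrams. By Burnside's lemma,
the number of classes up to conjugation is
\begin{equation}
\tilde c_d=\frac{1}{d-1}\Bigl(c_d+\sum_{r\mid d-1,\ r>1}\phi(r)\,b_{(d-1)/r}\Bigr),
\end{equation}
with $\phi$ denoting Euler's function. The sums $b_k$ already occur in Tomasini's formula
\cite{Tom} for the larger rotation group of order $2d-2$.

\end{document}
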